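\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Nt}{\mathit{Nt}}
\newcommand{\dNt}{\delta\mathit{Nt}}
\newcommand{\oplike}[1]{$#1^{\mathrm{op}}$\nobreakdash-like}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\om}{\omega}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
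\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcV}{\mathcal{V}}

\begin{document}

\title{Dense subspaces and Noetherian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A base is open-in-finite if no nonempty open set lies in infinitely many of its members. We construct, in ZFC, a zero-dimensional \v Cech-complete Moore space that has an open-in-finite base, together with a dense $G_\delta$ subspace that has none. This answers a question of Balogh, Bennett, Burke, Gruenhage, Lutzer, and Mashburn, and a more general question of Kojman, Milovich, and Spadaro. In fact, a dense subspace of a zero-dimensional space with an open-in-finite base can have any infinite cardinal as its Noetherian type. In contrast, passing to a dense subspace never raises the Noetherian type of a regular, locally Lindel\"of space.
\end{abstract}

\maketitle

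\section{Introduction}

The weight of a space cannot increase when we pass to a subspace, but its Noetherian type can. This paper is about how it behaves when the subspace is dense.

\begin{definition}
A family of sets is \emph{\oplike{\kappa}} if none of its members is a subset of $\kappa$ many members.
\end{definition}

Our bases consist of nonempty sets. Thus, a base is \oplike{\kappa} exactly when every nonempty open set has fewer than $\kappa$ supersets in it. An \oplike{\om} base is also called \emph{open-in-finite}, or \emph{OIF}.

\begin{definition} For a space $X$,
\begin{itemize}
\item the \emph{Noetherian type} $\Nt(X)$ is the smallest infinite $\kappa$ for which some base of $X$ is \oplike{\kappa};
\item $\dNt(X)$ is the supremum of $\Nt(D)$ over all dense $D\subseteq X$.
\end{itemize}
\end{definition}

The first of these functions is due to Peregudov~\cite{peregudov}, and the second to Kojman, Milovich, and Spadaro~\cite{kms}. Clearly $\Nt(X)\leq\dNt(X)$. (Regular spaces and zero-dimensional spaces are assumed to be $T_1$. Other terminology follows Engelking~\cite{engelking}.)

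Balogh, Bennett, Burke, Gruenhage, Lutzer, and Mashburn~\cite{oif} found a Hausdorff space for which this inequality is strict. Their space is not regular, and in 2000 they asked the first question below~\cite[Question~2]{oif}. The second was added in~\cite[Section~2]{kms}.

\begin{question}\label{Qmain}
If a regular space has an OIF base, must each of its dense subspaces have one? Does every regular space $X$ satisfy $\dNt(X)=\Nt(X)$?
\end{question}

Regularity is relevant because intersecting with a dense set creates no new inclusions among regular open sets. Using this observation, it was shown in~\cite{kms} that $\dNt(X)=\Nt(X)$ whenever $X$ is regular and every base of $X$ contains an \oplike{\Nt(X)} base. The equation was deduced there for a compactum $X$ of regular weight, provided that $X$ is homogeneous, is hereditarily normal, contains no copy of $\beta\om$, or has size less than $2^{w(X)}$. Earlier, Bailey~\cite{bailey} had introduced a strengthening of the OIF property that is inherited by dense subspaces.

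We answer both parts of Question~\ref{Qmain} in the negative. For each infinite cardinal $\lambda$, we build a zero-dimensional \v Cech-complete space of character $\lambda$ that has an OIF base and a dense subspace of Noetherian type $\lambda^+$ (Theorem~\ref{THMmain}). No larger value is possible at that character. For $\lambda=\om$, the space is a Moore space and the subspace is a $G_\delta$. It follows that $\Nt(X)\leq\dNt(X)$ is the only relation between these two cardinals that holds for all regular spaces (Theorem~\ref{THMspectrum}).

Our examples cannot be made locally compact, or even locally Lindel\"of. We prove that $\dNt(X)=\Nt(X)$ for every regular, locally Lindel\"of $X$ (Theorem~\ref{THMlindelof}). In particular, none of the extra hypotheses on compacta listed above is needed. All results are theorems of ZFC.

The methods have parallels in Milovich's study of GO-spaces~\cite{milovichgo}. His lower bounds on Noetherian type share one idea. Many base elements are shrunk to standard neighborhoods, these neighborhoods are made uniform by counting, pressing down, or elementarity, and a single open set is then found inside all of them. In our setting the OIF base of the ambient space obstructs this argument. We instead shrink each base element to an \emph{infinite union} of standard neighborhoods, make these unions uniform, and design the space so that every uniform system of unions covers a common open subset of the dense subspace. The positive theorem shares two ideas with the treatment of Lindel\"of GO-spaces in~\cite[Section~3]{milovichgo}. Countable covers are absorbed into countable substructures, and countable unions of open sets are then rearranged into point-finite families. Ideas from other papers are credited where they are used.

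\section{Small characters and small gaps}

We begin with some easy restrictions on a counterexample. Here $\chi(X)$ is the least infinite cardinal such that every point of $X$ has a local base of at most that size.

\begin{proposition}\label{PROchar}
If $\Nt(X)=\om$, then $\Nt(Y)\leq\chi(X)^+$ for all $Y\subseteq X$.
\end{proposition}
\begin{proof}
Let $\mcB$ be an OIF base of $X$ and let $p\in X$. Fix a local base at $p$ of size at most $\chi(X)$. Each of its members has finitely many supersets in $\mcB$, so $p$ belongs to at most $\chi(X)$ members of $\mcB$. Hence, the nonempty traces of members of $\mcB$ on $Y$ form a \oplike{(\chi(X)^+)} base of $Y$.
\end{proof}

\begin{lemma}\label{LEMinside}
Let $\kappa$ be infinite and let $\mcB$ be a \oplike{\kappa} base of $X$. For each $G\in\mcB$, let $\mcR(G)$ be a point-finite family of open sets whose closures are contained in $G$. Suppose that for every $x\in X$ and every neighborhood $U$ of $x$, some $G\in\mcB$ satisfies $x\in\bigcup\mcR(G)$ and $G\subseteq U$. Then $\dNt(X)\leq\kappa$.
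\end{lemma}
\begin{proof}
Let $D$ be dense in $X$. The nonempty sets $R\cap D$, where $R\in\mcR(G)$ and $G\in\mcB$, form a base of $D$. Fix a nonempty open $V\subseteq X$. If $V\cap D\subseteq R\in\mcR(G)$, then
\[
V\subseteq\cl{V\cap D}\subseteq\cl{R}\subseteq G.
\]
This leaves fewer than $\kappa$ possibilities for $G$. For each of them, point-finiteness leaves finitely many possibilities for $R$. Thus, our base of $D$ is \oplike{\kappa}.
\end{proof}

\begin{corollary}
If $X$ is regular and hereditarily metacompact, then $\dNt(X)=\Nt(X)$.
\end{corollary}
\begin{proof}
Each open $G$ is covered by the open sets with closures inside $G$. Let $\mcR(G)$ be a point-finite open refinement of this cover, and apply Lemma~\ref{LEMinside}.
\end{proof}

\section{Locally Lindel\"of spaces}

An open subset of a compact space need not be metacompact. To apply Lemma~\ref{LEMinside}, we will shrink every member of a given base to a cozero set in such a way that the result is still a base.

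The shrinking is organized by a decomposition that goes back to Davies~\cite{davies} and was applied to Noetherian type in~\cite{milovichdyadic}. It is usually stated for countable elementary submodels. We need closure under only one function, and we include the short proof.

\begin{definition}
Given a set $B$ and a function $f\colon B^2\to[B]^{\leq\om}$, call $M\subseteq B$ \emph{$f$-closed} if $f(a,b)\subseteq M$ for all $a,b\in M$.
\end{definition}

\begin{lemma}\label{LEMdavies}
For every $f\colon B^2\to[B]^{\leq\om}$, there is a sequence $\la M_\alpha\ra_{\alpha<\eta}$ of countable $f$-closed sets with the following properties.
\begin{enumerate}
\item\label{davone} Every finite subset of $B$ is contained in some $M_\alpha$.
\item\label{davtwo} For each $\alpha<\eta$, the set $\bigcup_{\beta<\alpha}M_\beta$ is a finite union of sets $N$ such that every nonempty finite subset of $N$ is contained in some $M_\beta$ with $\beta<\alpha$.
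\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\card{B}$. If $B$ is countable, let $\eta=1$ and $M_0=B$. Otherwise, write $B$ as the union of an increasing chain $\la B_i\ra_{i<\card{B}}$ of $f$-closed sets, each smaller than $B$. Choose a suitable sequence for each $B_i$ and concatenate these sequences in the order of their indices. Every finite subset of $B$ lies in some $B_i$, so (\ref{davone}) holds.

Suppose $\alpha$ falls in the block belonging to $B_i$. The earlier blocks have union $\bigcup_{j<i}B_j$, which can serve as one of the sets $N$, by (\ref{davone}) for the sets $B_j$. The part of the current block before $\alpha$ contributes finitely many more, by (\ref{davtwo}) for $B_i$.
\end{proof}

The choice of a least index in the next proof is modeled on an elementary chain argument for locally $\kappa$-compact spaces in~\cite[Section~2]{kms}.

\begin{theorem}\label{THMlindelof}
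If $X$ is regular and locally Lindel\"of, then $\dNt(X)=\Nt(X)$.
\end{theorem}
\begin{proof}
Let $\mcB$ be an \oplike{\Nt(X)} base of $X$. After discarding some members, we may assume that all members of $\mcB$ have Lindel\"of closure. For $H,G\in\mcB$, write $H\Subset G$ if $\cl{H}\subseteq G$. An \emph{$n$-chain in $G$} is a sequence $\la G_0,\dots,G_n\ra$ from $\mcB$ such that
\[
G_n\Subset\dots\Subset G_0\subseteq G.
\]
By regularity, every point of $G$ belongs to the last term of some $n$-chain in $G$. Therefore, if $H\Subset G$, then for each $n<\om$ we may choose countably many $n$-chains in $G$ whose last terms cover $\cl{H}$. Let $f(H,G)$ be the set of all terms of the chains so chosen, for all $n$. If $H\Subset G$ fails, let $f(H,G)=\varnothing$.

Apply Lemma~\ref{LEMdavies} to $f$. For $G\in\mcB$, let $\rho(G)$ be the least $\alpha$ with $G\in M_\alpha$, and set
\[
\mcH(G)=\{H\in M_{\rho(G)}:H\Subset G\}.
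\]
This family is countable.

\begin{claim}
If $U$ is a neighborhood of $x$, then some $G\in\mcB$ satisfies $x\in\bigcup\mcH(G)$ and $G\subseteq U$.
\end{claim}
\begin{proof}
Let $\alpha$ be least such that there are $H,W\in M_\alpha$ with $x\in H\Subset W\subseteq U$. Such an $\alpha$ exists by regularity and Lemma~\ref{LEMdavies}(\ref{davone}). Write $\bigcup_{\beta<\alpha}M_\beta=\bigcup_{l<k}N_l$ as in Lemma~\ref{LEMdavies}(\ref{davtwo}). Since $f(H,W)\subseteq M_\alpha$, there is a $(k+1)$-chain $\la G_0,\dots,G_{k+1}\ra$ in $W$, with all terms in $M_\alpha$, such that $x\in G_{k+1}$.

Suppose that $\rho(G_i)<\alpha$ for all $i\leq k$. Then there are $i<j\leq k$ such that $G_i$ and $G_j$ lie in the same $N_l$, and hence in the same $M_\beta$ for some $\beta<\alpha$. As $x\in G_j\Subset G_i\subseteq U$, this contradicts the choice of $\alpha$. So $\rho(G_i)=\alpha$ for some $i\leq k$. For this $i$, we have $x\in G_{i+1}\in\mcH(G_i)$ and $G_i\subseteq U$.
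\end{proof}

Fix $G\in\mcB$. The space $\cl{G}$ is regular and Lindel\"of, so it is normal. Hence, for each $H\in\mcH(G)$, there is a continuous map from $\cl{G}$ to $[0,1]$ that is $1$ on $\cl{H}$ and $0$ on $\cl{G}\setminus G$. Its extension by $0$ to $X$ is continuous. A weighted sum of these countably many extensions is a continuous $g\colon X\to[0,1]$ that is positive on $\bigcup\mcH(G)$ and vanishes off $G$. Set
\[
\mcR(G)=\bigl\{g^{-1}\bigl[(2^{-n-1},2^{-n+1})\bigr]:n<\om\bigr\}.
\]
These open sets cover $\bigcup\mcH(G)$, their closures lie in $G$, and no point belongs to more than two of them. By the Claim, Lemma~\ref{LEMinside} applies.
\end{proof}

\section{Small Noetherian types with large ones inside}\label{SECexample}

Throughout this section, $\lambda$ is a fixed infinite cardinal. Our space consists of the branches of a tree together with many copies of a Cantor cube, each attached to a configuration of nodes. Attaching extra points to configurations of nodes is a familiar way to build Moore spaces; see, for example, Fleissner~\cite{fleissner}. To keep the base OIF, we give different base elements different coordinates of the cube, as in Malykhin's theorem on large products~\cite{malykhin} (see also~\cite[Theorem~4.4]{milovichgo}). We do this in a way that the dense subspace cannot detect.

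Let $Q=2^{\lambda\times\om}$. Let $\mcV$ be the usual base of $Q$, whose members are the sets $\{p\in Q:\sigma\subseteq p\}$ for finite partial functions $\sigma$ from $\lambda\times\om$ to $2$. For $\xi<\lambda$ and $j<\om$, set
\begin{gather*}
O_{\xi,j}=\{p\in Q:p(\xi,j)=1\text{ and }p(\xi,i)=0\text{ for all }i<j\},\\
O_\xi=\bigcup_{j<\om}O_{\xi,j},\qquad P=\bigcap_{\xi<\lambda}O_\xi.
\end{gather*}
For each $\xi$, the sets $O_{\xi,j}$ are clopen and pairwise disjoint.

\begin{lemma}\label{LEMcube}
The set $P$ is dense in $Q$. Each $V\in\mcV$ has finitely many supersets in $\mcV$, and $V\subseteq O_\xi$ for only finitely many $\xi$.
\end{lemma}
\begin{proof}
Let $V$ be determined by $\sigma$. Extending $\sigma$ by ones gives a point of $V\cap P$. The supersets of $V$ in $\mcV$ are determined by restrictions of $\sigma$. Extending $\sigma$ by zeros gives a point of $V$ that lies in $O_\xi$ only if the domain of $\sigma$ meets $\{\xi\}\times\om$.
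\end{proof}

Let $\Lambda$ be the set of all functions from $\om$ to $\lambda$. We use $\Lambda$ as an alphabet. Let $T=\Lambda^{<\om}$ be the tree of finite sequences of letters, and let $\Delta=\Lambda^\om$ be its set of branches. We write $\card{t}$ for the length of $t\in T$, and $t\subseteq u$ when $t$ is an initial segment of $u$.

\begin{definition}\label{DEFarray}
An \emph{array} $e$ consists of a \emph{root} $s\in T$, a finite \emph{height} $n\geq\card{s}+2$, and \emph{leaves} $t_{\xi,j}\in\Lambda^n$ for $\xi<\lambda$ and $j<\om$, such that
\[
s\cat\la\alpha_\xi,\beta_{\xi,j}\ra\subseteq t_{\xi,j}
\]
for some letters $\alpha_\xi$ and $\beta_{\xi,j}$ with the following properties.
\begin{enumerate}
\item The letters $\alpha_\xi$, for $\xi<\lambda$, are distinct, but $\alpha_\xi\rest n$ does not depend on $\xi$.
\item For each $\xi<\lambda$, the letters $\beta_{\xi,j}$, for $j<\om$, are distinct.
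\end{enumerate}
Let $E$ be the set of all arrays.
\end{definition}

Every $s\in T$ is the root of an array of height $\card{s}+2$, because $\lambda$ many letters share any given finite initial segment.

Given an array $e$ as above and a node $t\in T$, define an open subset $e[t]$ of $Q$ by
\begin{equation}\label{EQtrace}
e[t]=\begin{cases}
Q&\text{if }t\subseteq s,\\
O_\xi&\text{if }t=s\cat\la\alpha_\xi\ra,\\
O_{\xi,j}&\text{if }s\cat\la\alpha_\xi,\beta_{\xi,j}\ra\subseteq t\subseteq t_{\xi,j},\\
\varnothing&\text{otherwise.}
\end{cases}
\end{equation}
By Definition~\ref{DEFarray}, at most one of the first three cases applies, and the indices in it are unique. Note that $e[t]$ is nonempty only if $t$ is an initial segment of a leaf. In particular, $e[t]=\varnothing$ if $\card{t}>n$.

Also, $t\subseteq u$ implies $e[u]\subseteq e[t]$. The set $e[u]$ is clopen except in the second case of (\ref{EQtrace}). In that case its closure is $Q$, and $e[t]=Q$ for all $t\subsetneq u$. Therefore,
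\begin{equation}\label{EQclosure}
\cl{e[u]}\text{ is clopen, and }\cl{e[u]}\subseteq e[t]\text{ for all }t\subsetneq u.
\end{equation}

\begin{definition}
Let $X$ be the disjoint union of $\Delta$ and $E\times Q$, and let $D=\Delta\cup(E\times P)$. For $t\in T$, set
\[
G_t=\{x\in\Delta:t\subseteq x\}\cup\bigcup_{e\in E}\bigl(\{e\}\times e[t]\bigr).
\]
Give $X$ the topology generated by
\[
\mcB=\{G_t:t\in T\}\cup\{\{e\}\times V:e\in E\text{ and }V\in\mcV\}.
\]
\end{definition}

The members of $\mcB$ containing a given $x\in\Delta$ form the decreasing sequence $\la G_{x\rest m}\ra_{m<\om}$, and every member of $\mcB$ has an open trace on each copy $\{e\}\times Q$ of the cube. Hence, $\mcB$ is a base, the sets $G_{x\rest m}$ form a local base at $x$, and each $\{e\}\times Q$ is an open subspace homeomorphic to $Q$. It follows that $\chi(X)=\lambda$.

\begin{lemma}\label{LEMoverlap}
Suppose that $t,u\in T$ are incomparable and first differ at coordinate $k$. If $G_t\cap G_u\neq\varnothing$, then $t(k)\rest m=u(k)\rest m$, where $m=\max\{\card{t},\card{u}\}$.
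\end{lemma}
\begin{proof}
No branch extends both $t$ and $u$, so $e[t]\cap e[u]\neq\varnothing$ for some array $e$. We use the notation of Definition~\ref{DEFarray} for $e$. Both $t$ and $u$ are initial segments of leaves, so $m\leq n$. An initial segment of $s$ is comparable with every initial segment of a leaf, so both $t$ and $u$ properly extend $s$. Choose $\xi$ and $\zeta$ such that $s\cat\la\alpha_\xi\ra\subseteq t$ and $s\cat\la\alpha_\zeta\ra\subseteq u$.

Suppose $\xi=\zeta$. By incomparability, both $t$ and $u$ then fall under the third case of (\ref{EQtrace}), with different values of $j$. This makes $e[t]$ and $e[u]$ disjoint, a contradiction. Hence, $\xi\neq\zeta$. So $k=\card{s}$, and the letters $t(k)=\alpha_\xi$ and $u(k)=\alpha_\zeta$ agree below $n$.
\end{proof}

\begin{lemma}\label{LEMzerodim}
The space $X$ is Hausdorff and zero-dimensional.
\end{lemma}
\begin{proof}
Suppose $x\in\Delta$, $u\in T$, and $u\not\subseteq x$. Let $k$ be least such that $u(k)\neq x(k)$, and choose $m\geq\card{u}$ such that $u(k)\rest m\neq x(k)\rest m$. By Lemma~\ref{LEMoverlap}, $G_u\cap G_{x\rest m}=\varnothing$. It follows that distinct points of $\Delta$ have disjoint neighborhoods, and that
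\[
\cl{G_u}=\{x\in\Delta:u\subseteq x\}\cup\bigcup_{e\in E}\bigl(\{e\}\times\cl{e[u]}\bigr).
\]
By (\ref{EQclosure}), this set is open and is contained in $G_t$ for all $t\subsetneq u$. Thus, each point of $\Delta$ has a local base of clopen sets.

If $e$ has height $n$, then $\{e\}\times Q$ misses $G_{x\rest(n+1)}$ for all $x\in\Delta$. So $\{e\}\times Q$ is a clopen copy of $Q$. This gives clopen local bases at the remaining points and separates the remaining pairs of points.
\end{proof}

\begin{lemma}\label{LEMoif}
The base $\mcB$ is OIF, and $D$ is dense in $X$.
\end{lemma}
\begin{proof}
If $e$ has root $t$, then $\{e\}\times Q\subseteq G_t$. Hence, every nonempty open subset of $X$ contains a set $\{e\}\times V$ with $V\in\mcV$. By Lemma~\ref{LEMcube}, this set meets $D$ and has finitely many supersets of the form $\{e\}\times V'$ in $\mcB$.

It remains to show that $V\subseteq e[t]$ for only finitely many $t$. Finitely many nodes fall under the first case of (\ref{EQtrace}). In the second and third cases, $V\subseteq O_\xi$, and Lemma~\ref{LEMcube} leaves finitely many choices for $\xi$. For each such $\xi$, there is one node in the second case. In the third case, $j$ is determined by $V\subseteq O_{\xi,j}$, and $t$ is one of the finitely many initial segments of $t_{\xi,j}$.
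\end{proof}

We now come to the main lemma. Its proof exploits the fact that each $O_\xi$ contains all of $P$, although no infinitely many of these sets contain a common nonempty open subset of $Q$.

\begin{lemma}\label{LEMlower}
No base of $D$ is \oplike{\lambda}.
\end{lemma}
\begin{proof}
Suppose that $\mcA$ is a \oplike{\lambda} base of $D$. Let $\mcA'$ consist of those $A\in\mcA$ such that $A\subseteq G_{\la\alpha\ra}$ for some $\alpha\in\Lambda$. Given $A\in\mcA'$, $s\in T$, and $\card{s}<n<\om$, say that $A$ \emph{captures $s$ at level $n$} if the set
\[
\{\beta\in\Lambda:G_t\cap D\subseteq A\text{ for some }t\in\Lambda^n\text{ extending }s\cat\la\beta\ra\}
\]
is infinite. Call $s$ \emph{captured} if some member of $\mcA'$ captures it at some level.

The empty sequence is not captured. Indeed, $\Delta\subseteq D$, so if $\card{t}\geq 1$ and $G_t\cap D\subseteq G_{\la\alpha\ra}$, then $t(0)=\alpha$.

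\begin{claim}
If $s\cat\la\alpha\ra$ is captured for every $\alpha\in\Lambda$, then $s$ is captured.
\end{claim}
\begin{proof}
For each $\alpha\in\Lambda$, let $A_\alpha\in\mcA'$ capture $s\cat\la\alpha\ra$ at level $n_\alpha$. Note that $n_\alpha\geq\card{s}+2$. For $n<\om$ and $\sigma\colon n\to\lambda$, set
\[
S(\sigma)=\{\alpha\in\Lambda:n_\alpha=n\text{ and }\alpha\rest n=\sigma\}.
\]
Some $S(\sigma)$ has size at least $\lambda$. Otherwise, we could define $\gamma\in\Lambda$ recursively, choosing $\gamma(n)<\lambda$ different from $\alpha(n)$ for all $\alpha\in S(\gamma\rest n)$. This is absurd, since $\gamma\in S(\gamma\rest n_\gamma)$. Fix $\sigma\colon n\to\lambda$ with $\card{S(\sigma)}\geq\lambda$.

Suppose that $\alpha\mapsto A_\alpha$ is finite-to-one on $S(\sigma)$. We may then choose $\alpha_\xi\in S(\sigma)$, for $\xi<\lambda$, such that the sets $A_{\alpha_\xi}$ are distinct. For each $\xi$, the set $A_{\alpha_\xi}$ captures $s\cat\la\alpha_\xi\ra$ at level $n$. So there are distinct letters $\beta_{\xi,j}$, for $j<\om$, and nodes $t_{\xi,j}\in\Lambda^n$ such that
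\[
s\cat\la\alpha_\xi,\beta_{\xi,j}\ra\subseteq t_{\xi,j}
\quad\text{and}\quad
G_{t_{\xi,j}}\cap D\subseteq A_{\alpha_\xi}.
\]
Since $\alpha_\xi\rest n=\sigma$ for all $\xi$, these nodes are the leaves of an array $e$ with root $s$ and height $n$. For every $\xi<\lambda$, we have
\[
\{e\}\times P\subseteq D\cap\bigcup_{j<\om}\bigl(\{e\}\times O_{\xi,j}\bigr)
\subseteq D\cap\bigcup_{j<\om}G_{t_{\xi,j}}\subseteq A_{\alpha_\xi}.
\]
Thus, the nonempty open subset $\{e\}\times P$ of $D$ has $\lambda$ many supersets in $\mcA$, contrary to our assumption.

Therefore, a single $A\in\mcA'$ equals $A_\alpha$ for infinitely many $\alpha\in S(\sigma)$. For each of these $\alpha$, some $t\in\Lambda^n$ extending $s\cat\la\alpha\ra$ satisfies $G_t\cap D\subseteq A$. So $A$ captures $s$ at level $n$.
\end{proof}

Starting from the empty sequence and applying the Claim repeatedly, we obtain $x\in\Delta$ such that no $x\rest m$ is captured. Choose $A\in\mcA$ with $x\in A\subseteq G_{x\rest 1}$, so that $A\in\mcA'$. Since $A$ is open in $D$, there is $m<\om$ such that $G_{x\rest m}\cap D\subseteq A$. Then $G_{(x\rest m)\cat\la\beta\ra}\cap D\subseteq A$ for all $\beta\in\Lambda$. Hence, $A$ captures $x\rest m$ at level $m+1$, a contradiction.
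\end{proof}

\begin{lemma}\label{LEMcomplete}
The space $X$ is \v Cech-complete.
\end{lemma}
\begin{proof}
For $m<\om$, consider the open cover
\[
\mcG_m=\{G_t:t\in\Lambda^m\}\cup\{\{e\}\times Q:e\in E\}.
\]
Let $\mcF$ be a family of closed sets with the finite intersection property such that, for each $m$, some member of $\mcF$ is contained in a member of $\mcG_m$. Since $X$ is Tychonoff, it suffices to show that $\bigcap\mcF\neq\varnothing$, by~\cite[Theorem~3.9.2]{engelking}. If a member of $\mcF$ lies in some $\{e\}\times Q$, this follows from compactness. Otherwise, for each $m$, choose $t_m\in\Lambda^m$ such that $G_{t_m}$ contains a member of $\mcF$. Any two of the sets $G_{t_m}$ intersect.

We show by induction on $k$ that $t_m(k)$ is the same for all $m>k$. Let $k<l,m<r$. By the inductive hypothesis, $t_l$, $t_m$, and $t_r$ agree below $k$. So either $t_l(k)=t_r(k)$, or $t_l$ and $t_r$ first differ at $k$ and Lemma~\ref{LEMoverlap} applies. In both cases, $t_l(k)\rest r=t_r(k)\rest r$. Likewise, $t_m(k)\rest r=t_r(k)\rest r$. As $r$ can be arbitrarily large, $t_l(k)=t_m(k)$.

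Thus, $x=\bigcup_{m<\om}t_m$ is a point of $\Delta$. Each member of $\mcF$ is closed and meets every $G_{x\rest m}$, so $x\in\bigcap\mcF$.
\end{proof}

\begin{theorem}\label{THMmain}
For every infinite cardinal $\lambda$, there is a zero-dimensional \v Cech-complete space $X$ with a dense subspace $D$ such that
\[
\chi(X)=\lambda,\qquad\Nt(X)=\om,\qquad\Nt(D)=\lambda^+.
\]
If $\lambda=\om$, then we may take $X$ to be a Moore space of weight $2^{\aleph_0}$ and $D$ to be a $G_\delta$ subset of $X$.
\end{theorem}
\begin{proof}
Let $X$ and $D$ be as above. By Lemmas~\ref{LEMzerodim}, \ref{LEMoif}, and~\ref{LEMcomplete}, $X$ is zero-dimensional and \v Cech-complete, $\Nt(X)=\om$, and $D$ is dense. Lemma~\ref{LEMlower} gives $\Nt(D)>\lambda$, and Proposition~\ref{PROchar} gives $\Nt(D)\leq\lambda^+$.

Now let $\lambda=\om$. Then $\card{T}=\card{E}=2^{\aleph_0}$. So $\mcB$ has size $2^{\aleph_0}$, and $X$ has that many pairwise disjoint nonempty open sets. Hence, $w(X)=2^{\aleph_0}$.

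Let $\mcV_m$ be the partition of $Q$ according to the coordinates in $m\times m$. Consider the open covers
\[
\{G_t:t\in\Lambda^m\}\cup\{\{e\}\times V:e\in E\text{ and }V\in\mcV_m\},\qquad m<\om.
\]
The star of $x\in\Delta$ in the $m$th cover is $G_{x\rest m}$. If $m$ exceeds the height of $e$, then the star of $\la e,p\ra$ is $\{e\}\times V$, where $p\in V\in\mcV_m$. So these covers form a development, and $X$ is a Moore space.

Finally, for $n,\xi<\om$, let $F_{n,\xi}$ be the set of all $\la e,p\ra$ such that $e$ has height $n$ and $p\notin O_\xi$. This set has a closed trace on each $\{e\}\times Q$, and it misses $G_t$ whenever $\card{t}>n$. Hence, it is closed. Since $X\setminus D=\bigcup_{n,\xi<\om}F_{n,\xi}$, the set $D$ is a $G_\delta$.
\end{proof}

The case $\lambda=\om$ answers both parts of Question~\ref{Qmain}. One cannot replace ``$G_\delta$'' by ``open'', since the members of an OIF base that lie in an open subspace form an OIF base of that subspace.

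\begin{corollary}
There is a zero-dimensional Moore space that has an OIF base but has no OIF base consisting of regular open sets. In particular, it has no OIF base consisting of clopen sets.
\end{corollary}
\begin{proof}
Take $X$ and $D$ from Theorem~\ref{THMmain} with $\lambda=\om$. If $U$ and $V$ are regular open and $U\cap D\subseteq V\cap D$, then $U\subseteq V$. So an OIF base of regular open sets would trace an OIF base on $D$.
\end{proof}

\section{The spectrum of the dense subspaces}

Theorem~\ref{THMmain} realizes every infinite successor cardinal as the Noetherian type of a dense subspace of a regular space with an OIF base. The remaining cardinals are obtained from topological sums. Note that
\begin{equation}\label{EQsum}
\Nt\Bigl(\bigoplus_{i\in I}X_i\Bigr)=\sup_{i\in I}\Nt(X_i)
\end{equation}
for nonempty $I$. Indeed, bases of the summands combine into a base of the sum, and every base of the sum contains a base of each summand.

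\begin{theorem}\label{THMspectrum}
For infinite cardinals $\kappa$ and $\mu$, the following are equivalent.
\begin{enumerate}
\item\label{specleq} $\kappa\leq\mu$.
\item\label{speczero} Some zero-dimensional space $Z$ satisfies $\Nt(Z)=\kappa$ and $\dNt(Z)=\mu$, and has a dense subspace of Noetherian type $\mu$.
\item\label{specany} Some space $Z$ satisfies $\Nt(Z)=\kappa$ and $\dNt(Z)=\mu$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (\ref{speczero}) implies (\ref{specany}), and (\ref{specany}) implies (\ref{specleq}). For the remaining implication, we first define a zero-dimensional space $X_\nu$ and a dense subspace $D_\nu$ for each infinite cardinal $\nu$. Let $X_\om=D_\om$ be a one-point space. If $\nu=\lambda^+$, take the pair given by Theorem~\ref{THMmain}. If $\nu$ is an uncountable limit cardinal, let
\[
X_\nu=\bigoplus_{\om\leq\lambda<\nu}X_{\lambda^+}
\quad\text{and}\quad
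D_\nu=\bigoplus_{\om\leq\lambda<\nu}D_{\lambda^+},
\]
where $\lambda$ ranges over cardinals. By Theorem~\ref{THMmain}, Proposition~\ref{PROchar}, and (\ref{EQsum}), in every case $\Nt(X_\nu)=\om$, $\Nt(D_\nu)=\nu$, and all subspaces of $X_\nu$ have Noetherian type at most $\nu$.

Given $\kappa\leq\mu$, set $Z=D_\kappa\oplus X_\mu$. By (\ref{EQsum}), $\Nt(Z)=\kappa$, every subspace of $Z$ has Noetherian type at most $\mu$, and the dense subspace $D_\kappa\oplus D_\mu$ has Noetherian type $\mu$.
\end{proof}

By Theorems~\ref{THMlindelof} and~\ref{THMmain}, the equation $\dNt(X)=\Nt(X)$ holds for all locally compact Hausdorff spaces and all regular Lindel\"of spaces, but not for all \v Cech-complete Moore spaces. We do not know what happens under the following intermediate hypotheses.

\begin{question}
Does $\dNt(X)=\Nt(X)$ hold for every paracompact Hausdorff space $X$? For every normal Hausdorff space $X$?
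\end{question}

\end{document}
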